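\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\def\AA{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\HH{{\mathcal H}}
\def\NN{{\mathcal N}}
\def\PP{{\mathcal P}}
\def\RR{{\mathcal R}}
\def\TT{{\mathcal T}}
\def\UU{{\mathcal U}}
\def\VV{{\mathcal V}}
\def\bS{{\mathbb S}}
\def\bN{{\mathbb N}}
\def\bZ{{\mathbb Z}}
\newcommand\Db{D^{b}}
\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\thick}{thick}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{construction}[lemma]{Construction}
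\numberwithin{equation}{section}

\title{Compatible Sets and Hereditary Categories generated by Preprojectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Berg and van Roosmalen: up to derived equivalence, the Ext-finite hereditary categories with Serre duality generated by preprojective objects are all given by strongly locally finite thread quivers. The required $t$-structure comes from a back-and-forth construction on the preorder of paths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$. The classification of noetherian hereditary categories with Serre duality by Reiten and Van den Bergh \cite{RV} contains a family of categories which are generated by preprojective objects but need not have enough projectives. Ringel gave a second construction of these categories \cite{RiRay}, and Berg and van Roosmalen proved that they are derived equivalent to categories of quiver representations \cite{BR10}. Without the noetherian hypothesis there are further examples \cite{RiDiamond}, and Reiten \cite{Re} proposed to classify the resulting larger family. Up to derived equivalence, this was achieved in \cite{BR11}.

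\begin{theorem}[Berg--van Roosmalen]\label{thm:main}
Suppose that the $k$-linear Ext-finite hereditary abelian category $\AA$ has Serre duality and is generated by preprojective objects. Then there is a strongly locally finite thread quiver $Q$ with $\Db\AA\cong\Db\rep_k Q$.
\end{theorem}

Our aim is a shorter proof of this theorem. The categories which do have enough projectives are described by thread quivers in a separate paper \cite{BR14}. Like \cite{BR11}, we take that description as given. The task is therefore to find a hereditary heart with enough projectives in $\Db\AA$, and we do this without assuming any result of \cite{BR11}.

For indecomposables $X,Y$ in $\Db\AA$, write $X\le Y$ if there is a path from $X$ to $Y$, and $X\ll Y$ if $X\le\tau^nY$ for every $n\in\bZ$. We call a set of indecomposables \emph{compatible} if no two of its elements, equal or not, satisfy $X\ll Y$. The indecomposable projectives of any hereditary heart form a compatible set, and so does the union of their $\tau$-orbits. Hence the next theorem contains Theorem \ref{thm:main}, as well as the more general version in \cite[\S7]{BR11}.

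\begin{theorem}\label{thm:general}
Let $\AA$ be a $k$-linear Ext-finite hereditary abelian category with Serre duality. If $\Db\AA$ is generated, as a thick subcategory, by a compatible set, then $\AA$ is derived equivalent to a hereditary category with enough projectives, and hence to $\rep_kQ$ for a strongly locally finite thread quiver $Q$.
\end{theorem}

We now outline the proof. One may assume that $\Db\AA$ is connected and that the generating set is a \emph{maximal} compatible set $\Sigma$. Write $\up F$ and $\dn F$ for the sets of successors and predecessors of a set $F$. In \S\ref{sec:cones} we prove a finiteness property: if $T\in\Sigma$ and $F\subseteq\Sigma$ is finite, then $\dn T\setminus\up F=\dn G$ for a finite set $G\subseteq\Sigma$. The rest of the argument has two steps, linked by the condition
\[
(*)\qquad\text{there is a countable set }\TT\subseteq\Sigma\text{ with }\Sigma\subseteq\up\TT\cap\dn\TT .
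\]

In \S\ref{sec:heart} we assume $(*)$ and list $\TT$ as $T_1,T_2,\ldots$. At stage $n$ we put all undecided predecessors of $T_n$ outside the aisle, and then all undecided successors of $T_n$ inside it. By the finiteness property each stage is described by finitely many objects, and this gives the heart enough projectives.

In \S\ref{sec:chains} and \S\ref{sec:generated} we show that $(*)$ always holds. The part of $\Sigma$ lying on a light cone is a countable union of chains. If one of these chains were too long, it would have an upper bound $M$ outside $\Sigma$. Using a perpendicular category, we turn paths ending in $M$ into paths ending in the chain. This shows that $M$ could be added to $\Sigma$, against maximality.

Several ideas come from \cite{BR11}: the division into two steps, condition $(*)$, the use of light cones (Lemma \ref{lem:hom} and, for light cones, Lemma \ref{lem:injective} appear there), and the counting of objects at which a light cone branches. The object $M$ corresponds to what is there called the mark of a ray. Paths and the $t$-structures they define go back to Ringel (see \cite{CR}), and the Serre functor of a perpendicular category to Bondal and Kapranov \cite{BK}.

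The savings are as follows. The back-and-forth construction replaces the section built from round trip distances in \cite[\S5]{BR11} and the verification that it is dualizing. Maximality lets us count inside one light cone at a time, so that the theory of broken threads, rays and anchors in \cite[\S6]{BR11} is not needed. The perpendicular category replaces the modification of thread quivers in \cite[\S7]{BR11}, and thread quivers enter our proof only in its last line.

\section{Conventions and Preliminaries}

\subsection{Conventions}

All categories are $k$-linear and essentially small, and $(-)^*$ is the vector space dual. We fix an Ext-finite hereditary abelian category $\AA$ with Serre duality and put $\CC=\Db\AA$. Thus $\CC$ is Krull--Schmidt, the spaces $\Hom^\bullet(X,Y)=\bigoplus_n\Hom(X,Y[n])$ are finite dimensional, and there is an exact autoequivalence $\bS$ with natural isomorphisms $\Hom(X,Y)\cong\Hom(Y,\bS X)^*$.

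We write $\ind\CC$ for the set of indecomposables up to isomorphism, and $\tau=\bS[-1]$. For $F\subseteq\ind\CC$, we let $\bZ F$ be the union of the $\tau$-orbits meeting $F$, and $\thick F$ the smallest thick subcategory containing $F$. We say that $F$ \emph{generates} $\CC$ if $\thick F=\CC$.

Every $X\in\ind\CC$ has an Auslander--Reiten triangle $X\to N\to\tau^{-1}X\to X[1]$ \cite[\S I.2]{RV}. Each non-invertible map from $X$ to an indecomposable factors through $N$, and for each indecomposable summand $N'$ of $N$ the components $X\to N'$ and $N'\to\tau^{-1}X$ are irreducible.

The word ``dually'' refers to passing to $\CC^{\mathrm{op}}$, where $[1]$, $\bS$ and $\tau$ are replaced by their inverses.

\subsection{Paths}\label{sub:paths}

As in \cite{CR}, a \emph{path} is a sequence $X_0,\ldots,X_n$ in $\ind\CC$ such that, for each $i<n$, either $\Hom(X_i,X_{i+1})\ne0$ or $X_{i+1}=X_i[1]$. We write $X\le Y$ if there is a path from $X$ to $Y$. This preorder is invariant under $\tau$ and $[1]$. The Auslander--Reiten triangle gives $X\le\tau^{-1}X$; if its middle term is zero, this is because $\tau^{-1}X=X[1]$. For a subset or a single element $F$ of $\ind\CC$ we put
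\[
\up F=\{Y\mid X\le Y\text{ for some }X\in F\},\qquad \dn F=\{Y\mid Y\le X\text{ for some }X\in F\}.
\]

\begin{lemma}\label{lem:orthogonal}
If $Z\not\le W$ and $W\not\le\tau Z$, then $\Hom^\bullet(Z,W)=0$.
\end{lemma}

\begin{proof}
For $j\le0$ we have $W[j]\le W$, so $\Hom(Z,W[j])=0$. For $j\ge1$ we have $W\le W[j-1]$, so $\Hom(Z,W[j])\cong\Hom(W[j-1],\tau Z)^*=0$.
\end{proof}

If $\Hom(X,Y)\ne0$, then $Y\le\bS X\le X[1]$. Therefore ``$X\le Y[n]$ for some $n$'' is an equivalence relation on $\ind\CC$. Its classes are stable under $[1]$ and $\bS$, and there are no nonzero maps between different classes. They thus decompose $\AA$ into a direct sum of hereditary categories with Serre duality. It suffices to prove Theorems \ref{thm:main} and \ref{thm:general} for each summand, so \emph{we assume from now on that $\CC$ is connected}, meaning that there is exactly one class.

\subsection{Split $t$-structures}\label{sub:cuts}

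We use the following general fact, which combines Theorem 2.3, Lemma 3.1 and Proposition 3.2 of \cite{CR}.

\begin{theorem}\label{thm:CR}
Let $\HH$ be a full additive subcategory of $\CC$. Suppose that every object of $\CC$ is a finite direct sum of shifts of objects of $\HH$, and that $\Hom(\HH,\HH[m])=0$ for $m<0$. Then $\HH$ is the heart of a bounded split $t$-structure, it is hereditary, and its embedding extends to a triangle equivalence $\Db\HH\to\CC$.
\end{theorem}

A \emph{cut} is a nonempty proper subset $\UU\subset\ind\CC$ with $\up\UU=\UU$. Its \emph{heart} $\HH$ consists of the finite direct sums of objects $Y\in\UU$ with $Y[-1]\notin\UU$. By connectedness every indecomposable has exactly one shift in $\HH$, so Theorem \ref{thm:CR} applies. Conversely, the heart $\HH$ of any bounded split $t$-structure, for instance $\AA$, arises from the cut $\bigcup_{n\ge0}\ind\HH[n]$.

The set of indecomposable projectives of $\HH$ is
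\[
\PP(\UU)=\{P\in\UU\mid\tau P\notin\UU\}.
\]
Indeed, an element $P$ of this set lies in $\HH$ because $P[-1]\le\tau P$, and $\Ext^1(P,Y)\cong\Hom(Y,\tau P)^*=0$ for all $Y\in\HH$. On the other hand, if $P\in\ind\HH$ and $\tau P\in\UU$, then $\tau P\in\HH$ and $\Ext^1(P,\tau P)\neq0$. Dually, the indecomposable injectives of $\HH$ are the objects $\bS P$ with $P\in\PP(\UU)$.

As $\HH$ is hereditary, subobjects of projectives are projective and quotients of injectives are injective. In particular, a nonzero map from $P\in\PP(\UU)$ to a projective is a monomorphism. So $\End P$ is a finite dimensional domain, and $\End P=k$.

\subsection{Thread quivers}

In a \emph{thread quiver} $Q$, some of the arrows $t$ carry a (possibly empty) linearly ordered set $L_t$. One obtains the path category $kQ$ by replacing each such arrow with the chain consisting of $\bN$, followed by the lexicographic product $L_t\times\bZ$, followed by $-\bN$. The finitely presented $kQ$-modules form the category $\rep_kQ$. One calls $Q$ \emph{strongly locally finite} if its underlying quiver is locally finite and has no infinite oriented path. We need only the following result.

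\begin{theorem}[{\cite[Theorem 1]{BR14}}]\label{thm:thread}
Every Ext-finite hereditary abelian category with Serre duality and enough projectives is equivalent to $\rep_kQ$ for some strongly locally finite thread quiver $Q$.
\end{theorem}

\section{Light cones and compatible sets}\label{sec:cones}

\subsection{Maps between projectives}

\begin{lemma}\label{lem:hom}
If $X\le Y$ and $X\not\le\tau Y$, then $\Hom(X,Y)\ne0$.
\end{lemma}

\begin{proof}
The set $\up X$ is a cut, and every term of a path from $X$ to $Y$ lies in $\PP(\up X)$. All terms being in the heart, no step of the path is a shift. So each step is given by a monomorphism, and the composition of these is nonzero.
\end{proof}

Consequently, for $P,P'\in\PP(\UU)$ we have $P\le P'$ if and only if $P$ embeds in $P'$, and $\le$ is a partial order on $\PP(\UU)$.

For objects $X,N$ and a finite dimensional vector space $V$, Serre duality gives a natural isomorphism
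\begin{equation}\label{eq:adjoint}
\Hom(N,\bS X\otimes V)\cong\Hom_k(\Hom(X,N),V).
\end{equation}

\begin{lemma}\label{lem:injective}
Let $\UU$ be a cut, let $P\in\PP(\UU)$, and let $X$ be a projective object of the heart such that $\Hom(X,P')\ne0$ for all $P'\le P$ in $\PP(\UU)$. Then any map $P\to\bS X\otimes V$ corresponding to an injective linear map is a monomorphism. In particular, there is an exact sequence
\begin{equation}\label{eq:sharp}
0\to P\to\bS X\otimes\Hom(X,P)\to\bS P^\sharp\to0
\end{equation}
with $P^\sharp$ projective.
\end{lemma}

\begin{proof}
By naturality of \eqref{eq:adjoint}, the kernel $K$ satisfies $\Hom(X,K)=0$. Its indecomposable summands are projective and embed in $P$, so $K=0$. For the sequence, take the map corresponding to the identity. Its cokernel is injective.
\end{proof}

\subsection{Compatible sets}

\begin{definition}
For $X,Y\in\ind\CC$ we write $X\ll Y$ if $X\le\tau^nY$ for all $n\in\bZ$. A set $\Sigma\subseteq\ind\CC$ is \emph{compatible} if $X\not\ll Y$ for all $X,Y\in\Sigma$.
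\end{definition}

The relation $\ll$ depends only on $\tau$-orbits, and each of $X\le Y\ll Z$ and $X\ll Y\le Z$ implies $X\ll Z$. If $X\not\ll Y$, then $X\not\le\tau^nY$ for all large $n$.

\begin{example}\label{ex:projectives}
For every cut $\UU$ the set $\bZ\PP(\UU)$ is compatible, since $P\not\le\tau P'$ for $P,P'\in\PP(\UU)$.
\end{example}

By Zorn's lemma, each compatible set lies in a maximal one. \emph{Until the end of \S\ref{sub:star}, we let $\Sigma$ be a maximal compatible set which generates $\CC$.} This assumption is self-dual, and it implies $\Sigma=\bZ\Sigma$.

\begin{lemma}\label{lem:maximal}
If $Y\in\up\Sigma$ and no $W\in\Sigma$ satisfies $W\ll Y$, then $Y\in\Sigma$. In particular, $\up\Sigma\cap\dn\Sigma=\Sigma$.
\end{lemma}

\begin{proof}
Choose $X\in\Sigma$ with $X\le Y$. A relation $Y\ll W$ with $W\in\Sigma\cup\{Y\}$ would give $X\ll W$, which is excluded. Hence $\Sigma\cup\{Y\}$ is compatible.
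\end{proof}

\subsection{Light cones}\label{sub:cones}

Let $X\in\Sigma$. Then $X\not\le\tau X$, as otherwise $X\ll X$. So $\up X$ is a cut, and $X$ belongs to the \emph{light cone} $\PP(\up X)$. We denote the heart of $\up X$ by $\HH_X$, and we put
\[
\PP_X=\Sigma\cap\PP(\up X).
\]
By Lemma \ref{lem:maximal}, indecomposable subobjects of elements of $\PP_X$ lie in $\PP_X$. By Lemma \ref{lem:hom}, $X$ maps nontrivially to every nonzero projective of $\HH_X$. Thus Lemma \ref{lem:injective} applies to $X$ and any $P\in\PP_X$, and yields a triangle
\begin{equation}\label{eq:triangle}
\tau P^\sharp\to P\to\bS X\otimes\Hom(X,P)\to\bS P^\sharp .
\end{equation}

\begin{lemma}\label{lem:sharp}
Every indecomposable summand $P'$ of $P^\sharp$ satisfies $P'\ne X$, $\tau P'\le P$ and $P'\in\PP_X$.
\end{lemma}

\begin{proof}
Since $\End X=k$, applying $\Hom(X,-)$ to \eqref{eq:sharp} gives $\Hom(X,\bS P^\sharp)=0$, so $P'\ne X$. Hence $\bS P'$ is not a summand of the middle term of \eqref{eq:sharp}, and the component $\tau P'\to P$ in \eqref{eq:triangle} is nonzero. Now $X\le P'\le\tau^{-1}P$, and Lemma \ref{lem:maximal} applies.
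\end{proof}

\begin{proposition}\label{prop:finite}
Let $T\in\Sigma$ and let $F\subseteq\Sigma$ be finite. There is a finite set $G\subseteq\Sigma$ with $\dn T\setminus\up F=\dn G$. Dually, there is a finite set $G'\subseteq\Sigma$ with $\up T\setminus\dn F=\up G'$.
\end{proposition}

\begin{proof}
Treating the elements of $F$ one at a time, we may assume $F=\{X\}$. We use induction on the number $n$ of integers $j\ge0$ with $X\le\tau^jT$, which is finite by compatibility. If $n=0$, take $G=\{T\}$.

Let $n>0$ and put $X'=\tau^{1-n}X$, so that $T\in\PP_{X'}$. Form the triangle \eqref{eq:triangle} for $T$ with respect to $X'$, and let $G_0\subseteq\Sigma$ consist of $\tau T$ and the indecomposable summands of $\tau T^\sharp$. We claim that
\[
\dn T\setminus\up X'=\dn G_0 .
\]
The elements of $G_0$ lie in $\dn T$ and outside $\up X'$, which gives one inclusion. For the other, let $Y\le T$ with $X'\not\le Y$. If $Y\not\le\tau T$, then Lemma \ref{lem:hom} gives a nonzero map $Y\to T$. This map factors through $\tau T^\sharp$, because $\Hom(Y,\bS X')\cong\Hom(X',Y)^*=0$. So $Y\in\dn G_0$ in either case.

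As $X\le X'$, we obtain $\dn T\setminus\up X=\dn G_0\setminus\up X$. Each $T'\in G_0$ satisfies $X\not\le\tau^{n-1}T'$, so the induction hypothesis applies to it.
\end{proof}

\section{Hearts with enough projectives}\label{sec:heart}

In this section we assume condition $(*)$: there is a set $\TT=\{T_1,T_2,\ldots\}\subseteq\Sigma$ with $\Sigma\subseteq\up\TT\cap\dn\TT$. Repetitions in the list are allowed.

\begin{construction}\label{con:cut}
Starting from $\UU_0=\VV_0=\emptyset$, define
\[
\VV_n=\VV_{n-1}\cup(\dn T_n\setminus\UU_{n-1}),\qquad
\UU_n=\UU_{n-1}\cup(\up T_n\setminus\VV_n),
\]
and put $\UU=\bigcup_n\UU_n$.
\end{construction}

\begin{theorem}\label{thm:heart}
The set $\UU$ is a cut, $\Sigma=\bZ\PP(\UU)$, and the heart $\HH$ of $\UU$ has enough projectives.
\end{theorem}

\begin{proof}
By induction and Proposition \ref{prop:finite}, we have $\UU_n=\up F_n$ and $\VV_n=\dn G_n$ for finite sets $F_n,G_n\subseteq\Sigma$. By construction $\UU_n\cap\VV_n=\emptyset$ for all $n$, so every $\VV_n$ is disjoint from $\UU$.

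Let $T\in\Sigma$. By $(*)$, every object comparable with $T$ lies in $\UU_n\cup\VV_n$ once $n$ is large enough. For such $n$,
\begin{equation}\label{eq:local}
\dn T\cap\UU\subseteq\up F_n\quad\text{and}\quad\up T\setminus\UU\subseteq\dn G_n .
\end{equation}
By compatibility, $\tau^jT\notin\up F_n$ and $\tau^{-j}T\notin\dn G_n$ for large $j$. Then $\tau^jT\notin\UU$ and $\tau^{-j}T\in\UU$. Hence $\UU$ is a cut, and the $\tau$-orbit of $T$ meets $\PP=\PP(\UU)$. Thus $\Sigma\subseteq\bZ\PP$, and equality follows from Example \ref{ex:projectives} and maximality.

Now let $P\in\PP$, and choose $n$ such that \eqref{eq:local} holds for $T=P$. The elements of $F_n\cap\dn P$ lie in $\PP$; let $X$ be their direct sum. Every $P'\le P$ in $\PP$ lies above one of them, so $\Hom(X,P')\ne0$ by Lemma \ref{lem:hom}. Lemma \ref{lem:injective} now shows that $\bS^{-1}P\in\thick\PP$.

The complement of $\UU$ is a cut in $\CC^{\mathrm{op}}$ whose set of projectives is $\tau\PP$. The dual argument, which uses the second half of \eqref{eq:local}, therefore gives $\bS\tau P\in\thick\tau\PP$, that is, $\bS P\in\thick\PP$. So $\thick\PP$ is stable under $\bS^{\pm1}$. It then contains $\bZ\PP=\Sigma$, and equals $\CC$.

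Finally, since $\HH$ is hereditary, the quotients of projectives form a Serre subcategory of $\HH$. The objects of $\CC$ with all cohomology in this subcategory form a thick subcategory containing $\PP$. Hence every object of $\HH$ is a quotient of a projective.
\end{proof}

\section{Chains in a light cone}\label{sec:chains}

We fix $X\in\Sigma$ and work in $\HH_X$. The goal of this section is to cover $\PP_X$ by countably many chains.

Write $\omega=\Hom(X,-)$, and call $\dim\omega N$ the \emph{rank} of $N$. The functor $\omega$ is exact, and nonzero projectives have positive rank. Since $\End X=k$, we have $\omega(\bS X\otimes V)=V$, and \eqref{eq:adjoint} sends a map $f$ to $\omega f$.

\begin{lemma}\label{lem:rank}
A projective $K$ which has a subobject $B\in\PP_X$ of the same rank is indecomposable.
\end{lemma}

\begin{proof}
The projection of $B$ to some indecomposable summand of $K$ is nonzero, hence a monomorphism. The complement of this summand has rank zero, so it vanishes.
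\end{proof}

\subsection{Plain objects}

Let $P\in\PP_X$. A proper subobject $K$ of $P$ satisfies $\Hom(P,K)=0$, and so $\Hom(K,\bS P)=0$. Thus the kernel $\rad P$ of a nonzero map $P\to\bS P$ contains every proper subobject of $P$. The quotient $S_P=P/\rad P$ is simple, and $P$ is the only indecomposable projective mapping nontrivially to it. In particular $\omega S_P=0$ if $P\neq X$.

\begin{lemma}\label{lem:exit}
Let $P,Z\in\PP_X$ with $P\ne X$. Then $P$ is a summand of $Z^\sharp$ if and only if the restriction $\Hom(P,Z)\to\Hom(\rad P,Z)$ is not surjective.
\end{lemma}

\begin{proof}
The cokernel of the restriction is $\Ext^1(S_P,Z)$. As $\Hom(S_P,\bS X)=0$, the sequence \eqref{eq:sharp} for $Z$ identifies it with $\Hom(S_P,\bS Z^\sharp)\cong\Hom(Z^\sharp,S_P)^*$.
\end{proof}

Consider the Auslander--Reiten triangle $P\to N\to\tau^{-1}P\to P[1]$, and let $P^+$ be the sum of those indecomposable summands of $N$ which are projective in $\HH_X$. If $Y$ is any other indecomposable summand of $N$, or if $Y=\tau^{-1}P$, then $X\le\tau Y$, so $Y$ has no nonzero map to a projective. Hence $P\to P^+$ induces isomorphisms
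\begin{equation}\label{eq:plus}
\Hom(P^+,Z)\xrightarrow{\ \sim\ }\Hom(P,Z)\qquad(Z\in\PP_X,\ Z\ne P).
\end{equation}
Each indecomposable summand $P'$ of $P^+$ satisfies $P<P'\le\tau^{-1}P$, so it lies in $\PP_X$. The irreducible map $P\to P'$ factors through $\rad P'$, and thus makes $P$ a direct summand of $\rad P'$.

\begin{definition}
An object $P\in\PP_X$ is \emph{plain} if $P^+$ is indecomposable and $\rad P^+=P$.
\end{definition}

If $P$ is plain, then $P^+/P=S_{P^+}$, and so $\omega P=\omega P^+$.

\begin{lemma}\label{lem:few}
For each $Z\in\PP_X$, all but finitely many $P\in\PP_X$ with $P<Z$ are plain.
\end{lemma}

\begin{proof}
Let $P<Z$. If $P^+$ and $Z^\sharp$ have a common indecomposable summand $P'$, then $P$ is a summand of $\rad P'$. This accounts for finitely many $P$, so assume that they have none. Put $\delta=\dim\Hom(-,Z)$. By \eqref{eq:plus} and Lemma \ref{lem:exit}, every indecomposable summand $P'$ of $P^+$ satisfies
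\[
0<\delta(P^+)=\delta(P)\le\delta(\rad P')\le\delta(P').
\]
Hence $P^+$ is indecomposable, it embeds in $Z$, and $\delta(\rad P^+)=\delta(P)$. The complement of $P$ in $\rad P^+$ also embeds in $Z$ and has $\delta=0$, so it is zero.
\end{proof}

\subsection{Covering by chains}

For $B\in\PP_X$ we put
\[
\RR_B=\{Z\in\PP_X\mid B\le Z\text{ and every }P\in\PP_X\text{ with }B\le P<Z\text{ is plain}\}.
\]

\begin{lemma}\label{lem:chain}
Let $B\in\PP_X$.
\begin{enumerate}
\item The set $\RR_B$ is linearly ordered, and all its elements have the rank of $B$.
\item If $Z\in\PP_X$ satisfies $B\le Z$ and $Z\notin\RR_B$, then $\RR_B$ has a largest element $P$. This element is not plain, and $P<Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z_1,Z_2\in\RR_B$ and choose embeddings $B\to Z_i$. Let $V$ be the pushout of $\omega Z_1\leftarrow\omega B\to\omega Z_2$. By Lemma \ref{lem:injective}, the injections $\omega Z_i\to V$ embed $Z_1$ and $Z_2$ in $E=\bS X\otimes V$, and these embeddings agree on $B$. The intersection $K=Z_1\cap Z_2$ contains $B$, and $\omega K=\omega Z_1\cap\omega Z_2=\omega B$. So $K\in\PP_X$ by Lemma \ref{lem:rank}.

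Suppose that $K$ is properly contained in both $Z_1$ and $Z_2$. Then $K$ is plain, and by \eqref{eq:plus} both inclusions extend to maps $K^+\to Z_i$. The two resulting maps $K^+\to E$ coincide, because $\omega K^+=\omega K$. They therefore factor through $K$, so that $K\to K^+$ splits, which is absurd.

Hence $K=Z_1$ or $K=Z_2$. Thus $Z_1$ and $Z_2$ are comparable, and one of them has the rank of $B$. Choosing the same element of $\RR_B$ for $Z_1$ and $Z_2$ gives the statement about ranks.

(2) By Lemma \ref{lem:few}, there is a minimal non-plain $P$ with $B\le P<Z$. It lies in $\RR_B$, and no element of $\RR_B$ lies strictly above it.
\end{proof}

\begin{proposition}\label{prop:cover}
There is a countable set $C\subseteq\PP_X$ with $\PP_X=\bigcup_{B\in C}\RR_B$.
\end{proposition}

\begin{proof}
Let $C$ be the smallest set containing $X$ with the following property: if $B\in C$ and $\RR_B$ has a largest element $P$, then the indecomposable summands of $P^+$ lie in $C$. This set is countable.

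Given $Z\in\PP_X$, choose $B\in C$ with $B\le Z$ such that the number of non-plain $P$ with $B\le P<Z$ is as small as possible. If $Z\notin\RR_B$, take $P$ as in Lemma \ref{lem:chain}(2). By \eqref{eq:plus}, some summand $B'\in C$ of $P^+$ satisfies $P<B'\le Z$. This contradicts the choice of $B$.
\end{proof}

\section{Categories generated by a compatible set}\label{sec:generated}

\subsection{Bounding a chain}

We keep the notation of \S\ref{sec:chains}.

\begin{proposition}\label{prop:bound}
For every $B\in\PP_X$ there is a countable set $C\subseteq\Sigma$ with $\RR_B\subseteq\dn C$.
\end{proposition}

\begin{proof}
Suppose that this fails for $\RR=\RR_B$. Then $\RR$ has no largest element, so all its elements are plain, and $\RR=\PP_X\cap\up B$ by Lemma \ref{lem:chain}. In particular $Z^+\in\RR$ for all $Z\in\RR$. Moreover, if $C\subseteq\Sigma$ is countable, then all sufficiently large $Z\in\RR$ lie outside $\dn C$. In particular, every countable subset of $\RR$ has an upper bound in $\RR$. We will construct an upper bound $M$ of $\RR$ and prove that $M\in\Sigma$, which is a contradiction.

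\smallskip\noindent\emph{Step 1. There is an object $M\in\HH_X$ which, for every $Z\in\RR$, fits in an exact sequence}
\begin{equation}\label{eq:mark}
0\to Z\to M\to(\bS Z^+)^m\to0\qquad(m=m(Z)).
\end{equation}

Let $P$ be an indecomposable summand of $Z^\sharp$ with $P>B$. Then $P\in\RR$, and $K=\rad P$ contains $B$ and has the same rank. By Lemma \ref{lem:rank} we get $K\in\RR$, so $K$ is plain. The inclusion $K\to P$ extends to a monomorphism $K^+\to P$ whose image is strictly larger than $\rad P$, so $P=K^+$. Now Lemma \ref{lem:exit} and \eqref{eq:plus} force $K=Z$. We can therefore write $Z^\sharp=(Z^+)^m\oplus Z'$, where no indecomposable summand of $Z'$ lies strictly above $B$.

Put $E=\bS X\otimes\omega B$ and choose an embedding $B\to Z$. As $\omega B=\omega Z$, we have $B\subseteq Z\subseteq E$ with $E/Z\cong\bS Z^\sharp$, and the embedding of $B$ in $E$ does not depend on $Z$. The kernel $M$ of the resulting map $E\to\bS Z'$ fits in a sequence \eqref{eq:mark}. It remains to see that $M$ does not depend on $Z$.

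Let $\NN$ be the Serre subcategory of those $N\in\HH_X$ for which $\Hom(P,N)\ne0$, with $P\in\PP_X$, implies $P>B$. By Serre duality, $\bS Z^+\in\NN$ and $\Hom(\NN,\bS Z')=0$. Also $Z/B\in\NN$. Indeed, a nonzero map $P\to Z/B$ lifts to an embedding $P\subseteq Z$ with $P\not\subseteq B$. The projective $P+B$ is indecomposable by Lemma \ref{lem:rank}, so it is not the sum of two proper subobjects. Hence $B\subsetneq P$.

It follows that $M/B$ is the largest subobject of $E/B$ lying in $\NN$. This description does not involve $Z$.

\smallskip\noindent\emph{Step 2. Vanishing far along $\RR$.}
Call $Y\in\CC$ \emph{remote} if there is a $Z_0\in\RR$ such that
\[
\Hom^\bullet(Z,\tau^{-i}Y)=0\qquad\text{for all }i\ge0\text{ and all }Z\ge Z_0\text{ in }\RR .
\]
The remote objects form a thick subcategory, closed under $\tau^{-1}$. We need three facts.
\begin{enumerate}
\item[(a)] \emph{Every $W\in\Sigma\setminus\dn\tau\RR$ is remote.} We have $\tau^{-i}W\not\le\tau Z$ for all $i\ge0$ and $Z\in\RR$. Also, all large $Z\in\RR$ lie outside $\dn\{\tau^{-i}W\mid i\ge0\}$. Now apply Lemma \ref{lem:orthogonal}.
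\item[(b)] \emph{For each $W\in\Sigma$ there is an $n$ with $\tau^{-n}W\notin\dn\RR$.} Otherwise $\tau^{-n}W\le Z_n$ with $Z_n\in\RR$ for every $n$, and an upper bound $Z\in\RR$ of the $Z_n$ satisfies $W\ll Z$.
\item[(c)] \emph{For each $Y\in\CC$, the object $\tau^{-n}Y$ is remote for large $n$.} The objects with this property form a thick subcategory. It contains $\Sigma$ by (a) and (b), since $\dn\tau\RR\subseteq\dn\RR$, and $\Sigma$ generates $\CC$.
\end{enumerate}
By (a), $B$ and $B^+$ are remote. The sequence \eqref{eq:mark} for $Z=B$ exhibits $\tau^{-1}M$ as the cone of a map $(B^+)^m\to\tau^{-1}B$, so $\tau^{-1}M$ is remote as well.

\smallskip\noindent\emph{Step 3. A perpendicular category.}
For $Z\in\RR$, consider the full subcategory
\[
\CC_Z=\{Y\mid\Hom^\bullet(Z^+,Y)=0\}=\{Y\mid\Hom^\bullet(Y,\bS Z^+)=0\}.
\]
As $\Hom^\bullet(\bS Z^+,\bS Z^+)=k$, the embedding $\CC_Z\to\CC$ has an exact right adjoint $\rho$, and the cone of the counit $\rho Y\to Y$ is a sum of shifts of $\bS Z^+$ (see \cite{Bo}). Since $Z\in\CC_Z$, the sequence \eqref{eq:mark} gives $\rho M\cong Z$.

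The functor $\theta=\rho\tau\colon\CC_Z\to\CC_Z$ is fully faithful. Indeed, for $Y,Y'\in\CC_Z$ we have $\Hom^\bullet(\bS Z^+,\tau Y')=0$, and hence
\[
\Hom(Y,Y')\cong\Hom(\tau Y,\tau Y')\cong\Hom(\rho\tau Y,\tau Y')\cong\Hom(\theta Y,\theta Y').
\]
As $\theta$ also commutes with $[1]$, it takes paths in $\CC_Z$ to paths. Note that $\theta Y\cong\tau Y$ whenever $Y$ and $\tau Y$ both lie in $\CC_Z$.

For large $Z$ we have $\tau^{-1}M\in\CC_Z$ and $\theta\tau^{-1}M\cong Z$. Thus $M$ is indecomposable, and $\RR\subseteq\dn M$ by \eqref{eq:mark}.

\smallskip\noindent\emph{Step 4. The object $M$ lies in $\Sigma$.}
Let $W\in\Sigma\setminus\dn\RR$, and suppose that there is a path $W=Y_0,\ldots,Y_l=M$. By (c), choose $n\ge1$ such that all $\tau^{-n}Y_j$ are remote. Since $W$ and $\tau^{-1}M$ are remote too, for large $Z\in\RR$ the category $\CC_Z$ contains
\[
\tau^{-n}Y_j\ \ (0\le j\le l),\qquad\tau^{-i}W\ \ (i\ge0),\qquad\tau^{-i}M\ \ (i\ge1).
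\]
Applying $\theta^n$ to the path $\tau^{-n}Y_0,\ldots,\tau^{-n}Y_l$ gives a path from $\theta^n\tau^{-n}W\cong W$ to $\theta^n\tau^{-n}M\cong Z$. This contradicts $W\notin\dn\RR$.

We have shown that $\Sigma\cap\dn M\subseteq\dn\RR$. By (b), no $W\in\Sigma$ satisfies $W\ll M$. As $B\le M$, Lemma \ref{lem:maximal} gives $M\in\Sigma$.
\end{proof}

\subsection{The condition $(*)$}\label{sub:star}

\begin{proposition}\label{prop:star}
The set $\Sigma$ satisfies condition $(*)$.
\end{proposition}

\begin{proof}
Let $X\in\Sigma$. By compatibility, $\Sigma\cap\up X\subseteq\bZ\PP_X$. Propositions \ref{prop:cover} and \ref{prop:bound} thus give a countable set $C(X)\subseteq\Sigma$ with $\Sigma\cap\up X\subseteq\dn C(X)$. Dually, there is a countable set $C'(X)\subseteq\Sigma$ with $\Sigma\cap\dn X\subseteq\up C'(X)$. Choose a nonempty countable set $\TT=\bZ\TT\subseteq\Sigma$ which contains $C(X)$ and $C'(X)$ for every $X\in\TT$, and put $\Sigma'=\up\TT\cap\dn\TT\subseteq\Sigma$.

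By the choice of $\TT$, any element of $\Sigma$ comparable with an element of $\Sigma'$ lies in $\Sigma'$. Since $\Sigma'$ is $\tau$-stable, Lemma \ref{lem:orthogonal} shows that $\Hom^\bullet$ vanishes in both directions between $\Sigma'$ and $\Sigma\setminus\Sigma'$. Hence $\CC=\thick\Sigma'\oplus\thick(\Sigma\setminus\Sigma')$, and connectedness gives $\Sigma'=\Sigma$.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \S\ref{sub:paths} we may assume that $\CC$ is connected. Enlarge the given compatible set to a maximal one. It satisfies $(*)$ by Proposition \ref{prop:star}, so Theorem \ref{thm:heart} provides a hereditary heart $\HH$ with enough projectives. As $\Db\HH\cong\CC$, the category $\HH$ is Ext-finite and has Serre duality. By Theorem \ref{thm:thread}, it is equivalent to $\rep_kQ$ for a strongly locally finite thread quiver $Q$.
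\end{proof}

With Example \ref{ex:projectives} we obtain the general form of the theorem given in \cite[\S7]{BR11}. Again, no connectedness is needed in the statement.

\begin{corollary}\label{cor:sections}
Let $\PP$ be the set of indecomposable projectives in the heart of a bounded split $t$-structure on $\Db\AA$. If $\bZ\PP$ generates $\Db\AA$, then $\Db\AA\cong\Db\rep_kQ$ for a strongly locally finite thread quiver $Q$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\CC$ is connected. Let $\UU$ be the cut with heart $\AA$, and put $\PP=\PP(\UU)$. The hypothesis says that each $Y\in\AA$ fits in an exact sequence $0\to K\to N\to Y\to0$, where $N$ is a finite direct sum of objects $\tau^{-n}P\in\AA$ with $P\in\PP$ and $n\ge0$. An indecomposable summand $K'$ of $K$ maps nontrivially to one of these objects. Then $K'\in\UU$ and $\tau^{n+1}K'\le\tau P\notin\UU$, so $K'\in\bZ\PP$. Therefore $\bZ\PP$ generates $\Db\AA$, and Corollary \ref{cor:sections} applies.
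\end{proof}

\end{document}
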